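\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\G}{\mathcal G}
\newcommand{\bb}{\mathfrak b}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{\large\bf Locally Arcwise Connected Spaces Without Length Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A length space is connected and locally arcwise connected. By the theorem of Bing and Moise, every compact metrizable space with these two properties is homeomorphic to a length space. We show that this is false for general metrizable spaces: there is a one-dimensional, connected, locally arcwise connected metrizable space in which, for every compatible metric, some two points are joined by no rectifiable path. The example is constructed in ZFC and its weight is the bounding number $\bb$. It is dense in a complete length space, and the missing points do not separate it locally. We also prove that such a subset of a \emph{separable} length space always admits a length metric. This reduces the problem for separable spaces to the problem for Polish spaces.
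\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:1}

A metric is a {\it length metric} if the distance between two points is the infimum of the lengths of the paths joining them. It is {\it compatible} with a topological space if it induces the topology. A space with a compatible length metric must be connected and locally arcwise connected. In 1928, Menger \cite{Me} asked whether every locally connected metric continuum has a compatible convex metric; for compact spaces, this is the same as a length metric. The question was answered affirmatively by Bing \cite{Bi1} and Moise \cite{Mo}.

\bigskip

The theorem has since been extended in several directions. Tominaga and Tanaka \cite{TT} treated locally compact spaces. Spaces with property~S (those having finite covers by arbitrarily small connected sets) were considered by Bing \cite{Bi1}, and later by Nikiel, Stasyuk, Tuncali and Tymchatyn \cite{NSTT}. Mayer and Oversteegen \cite{MO} proved that every uniquely arcwise connected, locally arcwise connected metrizable space is homeomorphic to an $\mathbb R$-tree, with no assumption of compactness, completeness or separability. Such results allow metric constructions to be used in topology, as with the covering $\mathbb R$-trees of Berestovskii and Plaut \cite{BP}. They lead to the general form of Menger's problem:
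\begin{quote}
{\it Does every connected, locally arcwise connected metrizable space admit a compatible length metric?}
\end{quote}

\medskip

Our first goal is to answer this in the negative. We know of no earlier counterexample. Let $\N=\{1,2,\dots\}$. A family $\G$ of functions $\N\to\N$ is {\it bounded} if there is $B:\N\to\N$ such that each $g\in\G$ satisfies $g(n)\le B(n)$ for all but finitely many $n$. The least cardinality of an unbounded family is denoted by $\bb$, and $\aleph_1\le\bb\le2^{\aleph_0}$. We prove (Corollary \ref{th3.3})

\begin{theorem} \label{th1.1}
There is a one-dimensional, connected, locally arcwise connected metrizable space $X$ of weight $\bb$ with the following property: for every compatible metric on $X$, there are two points that are joined by no rectifiable path. In particular, $X$ is not homeomorphic to a length space.
\end{theorem}

The space is a countable union of closed locally compact subspaces. Each of its subsets of cardinality less than $\bb$ lies in a retract that does admit a length metric, so the obstruction cannot be detected on small subsets.

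\medskip

The construction associates a space $X_\G$ with every family $\G$. We start from a tree $T$ with countably many edges, and add a locally finite tree $G_g$ for each $g\in\G$. The rays of $G_g$ that arrive at $T$ make $g(n)$ oscillations near a vertex of $T$, for every large $n$. Local connectedness requires a short way from the bottom of each oscillation to $T$, and we supply it by another ray of the same kind. A path that keeps taking these short ways avoids the oscillations, but it tends to a point of the completion of $T$ that does not belong to $X_\G$. The outcome is an exact criterion (Theorem \ref{th3.2}).

\begin{theorem} \label{th1.2}
For a family $\G$ of functions $\N\to\N$, the following assertions are equivalent.
\begin{enumerate}[(i)]
\item $X_\G$ admits a compatible length metric;
\item $X_\G$ admits a compatible metric for which any two points are joined by a rectifiable path;
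\item $\G$ is bounded.
\end{enumerate}
\end{theorem}

Our second goal is to show that this obstruction disappears for separable spaces. We call a dense subset $X$ of a metric space $Z$ {\it path-dense} if for every $z\in Z$ and every neighborhood $U$ of $z$, there is a neighborhood $V$ of $z$ such that any two points of $V\cap X$ are joined by a path in $U\cap X$. Every $X_\G$ is path-dense in a complete length space (Proposition \ref{th3.4}). In contrast, we have (Theorem \ref{th5.2})

\begin{theorem} \label{th1.3}
Let $X$ be a path-dense subset of a separable length space $(Z,d)$, and let $\varepsilon>0$. Then $Z$ has a compatible metric $d_*$, with $|d_*-d|\le\varepsilon$, whose restriction to $X$ is a length metric.
\end{theorem}

No assumption is made on the rectifiability of paths in $X$, or on the Borel complexity of $X$. It follows that the problem has a positive answer for all separable spaces if and only if it has one for all Polish spaces (Corollary \ref{th5.3}). The space in Theorem \ref{th1.1} is neither separable nor completely metrizable, and we do not decide the Polish case.

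\bigskip

We remark that dense subsets of length spaces carry {\it almost convex} metrics, i.e., metrics with approximate midpoints. These were studied by Bing \cite{Bi1} and Dickman \cite{Di}. Our example shows that a locally arcwise connected space may have an almost convex metric but no length metric. The main lemma for Theorem \ref{th1.3} is a quantitative relative of the extension theorems for convex metrics of Bing \cite{Bi2} and Dooley \cite{Do}, and is proved here directly. The use of unbounded families to build examples is a standard device of set-theoretic topology \cite{vD}.

\bigskip

The paper is arranged as follows. In Section \ref{sec:2}, we construct the spaces $X_\G$ and establish their topological properties. Theorems \ref{th1.1} and \ref{th1.2} are proved in Section \ref{sec:3}. In Section \ref{sec:4}, we show how to impose a prescribed metric on a finite graph inside a length space. This is iterated in Section \ref{sec:5} to prove Theorem \ref{th1.3}. The Appendix collects the standard facts that we use.

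\section{Strands over a tree}
\label{sec:2}

Fix a sequence ${\bf w}=(w_n)_{n\ge1}$ of positive numbers with $w_{n+1}\le w_n/2$. The topology of our spaces will not depend on ${\bf w}$ (Proposition \ref{th2.3}).

\medskip

Let $S$ be the set of finite subsets of $\N$, with the convention $\max\emptyset=0$. For $s\in S$ and $n>\max s$, write $sn:=s\cup\{n\}$. Let $T$ be the metric tree with vertex set $S$ in which $s$ and $sn$ are joined by an edge of length $w_n$. Let $\widehat T$ be its completion. Both are geodesic spaces. Since $\sum_{k>n}w_k\le w_n$, the edge $[s,sn]$ and everything beyond it lie within distance $2w_n$ of $s$.

Every infinite chain
\begin{equation} \label{eq2.1}
s,\quad sn_1,\quad sn_1n_2,\quad\dots\qquad(\max s<n_1<n_2<\cdots)
\end{equation}
converges in $\widehat T$, and its limit is not in $T$. Indeed, for each $t\in T$, some fixed edge of the chain lies between $t$ and all sufficiently late terms.

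\medskip

Now let $g:\N\to\N$. We construct a graph in which each vertex $v$ has a {\it position} $\pi(v)\in S$ and a {\it level} $\ell(v)\in\N$.

\begin{definition} \label{de2.1}
Let $s\in S$ and $m>\max s$. A {\rm strand of type $(s,m)$} is a one-way infinite path made of consecutive {\rm blocks}, indexed by $n=m,m+1,\dots$. Block $n$ has the vertices
$$
r_n,\ p_{n,0},\ q_{n,1},\ p_{n,1},\ \dots,\ q_{n,g(n)},\ p_{n,g(n)},\ r_{n+1}
$$
in this order, with positions and levels
$$
\begin{array}{c|ccc}
 & r_n & p_{n,i} & q_{n,i}\\ \hline
\pi & s & sn & sn\\
\ell & n & n & n+g(n).
\end{array}
$$
The $p_{n,i}$ are called {\rm high vertices}, and the $q_{n,i}$ are called {\rm low vertices}.
\end{definition}

Begin with a strand of type $(\emptyset,1)$, and call its first vertex $o_g$. At each low vertex $q$, attach a new strand of type $(\pi(q),\ell(q))$ by identifying its first vertex with $q$. This is consistent with the positions and levels. Repeat the operation at the low vertices of the new strands, and so on. The result is a countable tree $G_g$ with root $o_g$ and degrees at most $3$.

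Every edge of $G_g$ has exactly one high endpoint. We call the vertices that are not high {\it starting vertices}. Each starting vertex $v$ is the first vertex of a strand $R_v$ of type $(\pi(v),\ell(v))$: for a low vertex this is the attached strand, and for $r_n$ it is the tail of the strand containing it.

\medskip

Let $\G$ be a family of functions, and let $V$ be the disjoint union of the vertex sets of the trees $G_g$, $g\in\G$. Give $\widehat T\times\ell^1(V)$ the sum $\rho$ of the metrics of its factors, and identify $\widehat T$ with $\widehat T\times\{0\}$. We place each vertex $v$ at
$$
\big(\pi(v),\ w_{\ell(v)}e_v\big),
$$
where $e_v$ is the unit vector at $v$. The positions of adjacent vertices are equal or adjacent in $T$, so we can extend the placement to the edges affinely in both coordinates. Define
$$
X_\G:=T\cup{\bigcup}_{g\in\G}G_g,\qquad\widehat X_\G:=\widehat T\cup X_\G .
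$$
For $x=(t,y)$, we write $\pi(x)=t$ and $h(x)=\|y\|_1$. Thus $h(x)$ is the distance from $x$ to $\widehat T$, and $h$ is affine on each edge.

Each edge is a geodesic segment for $\rho$. The edges of block $n$ have length at most $3w_n$, and those between its high and low vertices have length at most $2w_n$. The set of points of $X_\G$ with $y_v>0$ is the open star of $v$. Consequently $X_\G\setminus T$ is open, and it is the topological sum of the locally finite trees $G_g$ with their usual topologies.

\begin{lemma} \label{th2.2}
The following hold.
\begin{enumerate}[(i)]
\item Each $x\in X_\G\setminus T$ is joined, by a path of length at most $3h(x)$, to a starting vertex $v$ with $w_{\ell(v)}\le h(x)$.
\item For a starting vertex $v$, the set $R_v\cup\{\pi(v)\}$ is an arc of diameter at most $4w_{\ell(v)}$.
\item Each starting vertex $v$ is joined, by a path of length at most $5w_{\ell(v)}$, to a starting vertex $v^+$ of the same tree with $\ell(v^+)>\ell(v)$.
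\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose $x$ lies on an edge of a block $n$, with high endpoint $p$ and other endpoint $v$. Let $\lambda$ be the barycentric coordinate of $x$ at $p$. Then
$$
h(x)=\lambda w_n+(1-\lambda)w_{\ell(v)},\qquad \ell(v)\ge n.
$$
Hence $w_{\ell(v)}\le h(x)$, and the segment from $x$ to $v$ has length at most $3\lambda w_n\le3h(x)$.

\vspace{1mm}

(ii) Block $n$ of $R_v$ lies within distance $2w_n$ of $\pi(v)$. So $R_v$ converges to $\pi(v)$, and the bound follows.

\vspace{1mm}

(iii) Take for $v^+$ the first low vertex after $v$ on $R_v$.
\end{proof}

\begin{proposition} \label{th2.3}
The space $X_\G$ is connected, locally arcwise connected, and path-dense in $\widehat X_\G$. It has dimension one and weight $\max\{|\G|,\aleph_0\}$, and it is a countable union of closed locally compact subspaces. Up to homeomorphism, it does not depend on ${\bf w}$.
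\end{proposition}

\begin{proof}
By Lemma \ref{th2.2}(i) and (ii), each $x\in X_\G$ is joined to $T$ by a path in $X_\G$ of diameter at most $7h(x)$. In particular $X_\G$ is path connected.

Let $z\in\widehat T$, and let $x,x'\in X_\G$ be within distance $\varepsilon$ of $z$. Then $h(x),h(x')\le\varepsilon$, so the above paths end at points of $T$ within $8\varepsilon$ of $z$. Joining these points in $T$, we obtain a path in $X_\G$ from $x$ to $x'$ that stays within $24\varepsilon$ of $z$. Every point outside $\widehat T$ has a neighborhood in $\widehat X_\G$ that is a finite tree. This proves path-density and local arcwise connectedness.

For each $n$, the edges whose endpoints have level at most $n$ form a locally finite family in $X_\G$, since $h\ge w_n$ on them. Their union is closed and locally compact. These unions and the countably many edges of $T$ cover $X_\G$. The sum theorems (see Appendix) give $\dim X_\G=1$. The formula for the weight is clear.

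Finally, consider two choices of ${\bf w}$, and the bijection between the resulting spaces that is affine on all edges. It is a homeomorphism off $T$, and it commutes with $\pi$. Its restriction to $T$ is a homeomorphism: for either choice, a neighborhood base at a vertex $s$ is obtained by taking short initial segments of finitely many edges at $s$ (including the edge towards $\emptyset$, if any), together with all the remaining branches at $s$.

A sequence $(x_i)$ converges to $t\in T$ if and only if $\pi(x_i)\to t$ and $h(x_i)\to0$. If $\lambda_v(x)$ denote the barycentric coordinates, then $h(x)=\sum_{v\in V}\lambda_v(x)w_{\ell(v)}$. So $h(x_i)\to0$ means that
$$
{\sum}_{\ell(v)\le n}\lambda_v(x_i)\to0\qquad\text{for every }n.
$$
This condition does not involve ${\bf w}$, and the proof is complete.
\end{proof}

\section{Rectifiable paths and unbounded families}
\label{sec:3}

We first show that a path from a root to $T$ cannot avoid the oscillations.

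\begin{lemma} \label{th3.1}
Let $\gamma$ be a path in $X_\G$ from $o_g$ to a point of $T$. Then there is a strand in $G_g$ whose vertices are all visited by $\gamma$, at times that increase along the strand.
\end{lemma}

\begin{proof}
Stop $\gamma$ at the first time $t_*$ at which it meets $T$. Then $\gamma([0,t_*))\subset G_g$, and $\gamma(t)$ eventually stays outside any given compact subset of $G_g$ as $t\uparrow t_*$. For each $k$, it therefore stays eventually in one component of the complement of the closed combinatorial ball of radius $k$ about $o_g$. These components are nested, and they determine a ray $o_g=v_0,v_1,v_2,\dots$ in $G_g$.

Since $G_g$ is a tree, $\gamma$ visits every $v_k$, and the times $t_k$ of the first visits increase. A compact subset of $G_g$ contains only finitely many vertices, so $t_k\uparrow t_*$. Hence $v_k\to\gamma(t_*)\in T$.

The ray runs forward along a strand, and it can leave that strand only by entering the strand attached at a low vertex. Suppose this happens infinitely often. Then the positions of the low vertices at which it happens form a chain as in \eqref{eq2.1}. This chain has no limit in $T$, contradicting $\pi(v_k)\to\gamma(t_*)$. So the ray contains a tail of a strand, and hence contains a strand.
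\end{proof}

\begin{theorem} \label{th3.2}
The following assertions are equivalent.
\begin{enumerate}[(i)]
\item $X_\G$ admits a compatible length metric;
\item $X_\G$ admits a compatible metric for which any two points are joined by a rectifiable path;
\item $\G$ is bounded.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii) is clear.

\vspace{1mm}

(ii) $\Rightarrow$ (iii): Let $d$ be any compatible metric. For a nonempty $u\in S$ with $\max u=n$, choose $\delta_u>0$, and then an integer $b(u)\ge1/\delta_u$, such that for all $x\in X_\G$,
\begin{equation} \label{eq3.1}
\begin{cases}
\ \rho(u,x)\ge w_n&\Rightarrow\quad d(u,x)\ge2\delta_u,\\
\ \rho(u,x)\le w_{b(u)}&\Rightarrow\quad d(u,x)\le\delta_u.
\end{cases}
\end{equation}
Only finitely many $u\in S$ have $\max u=n$. Let $B(n)$ be the largest of their numbers $b(u)$.

Suppose $g\in\G$ and $g(n)\ge B(n)$. Consider block $n$ of any strand in $G_g$, and let $u$ be the common position of its high and low vertices. The high vertices are at $\rho$-distance $w_n$ from $u$. The low vertices are at $\rho$-distance $w_{n+g(n)}\le w_{b(u)}$ from $u$. By \eqref{eq3.1},
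\begin{equation} \label{eq3.2}
{\sum}_{i=1}^{g(n)}d(p_{n,i-1},q_{n,i})\ \ge\ g(n)\,\delta_u\ \ge\ 1 .
\end{equation}

If $\G$ is unbounded, then some $g\in\G$ satisfies $g(n)>B(n)$ for infinitely many $n$. Every strand in $G_g$ then contains infinitely many blocks for which \eqref{eq3.2} holds. By Lemma \ref{th3.1}, every path from $o_g$ to $T$ has infinite $d$-length. So (ii) fails.

\vspace{1mm}

(iii) $\Rightarrow$ (i): Let $B$ be a bound for $\G$. By Proposition \ref{th2.3}, we may take $w_1=1$ and $w_{n+1}=w_n/(2B(n+1))$. Then
\begin{equation} \label{eq3.3}
{\sum}_{n>m}B(n)w_n=\frac12\,{\sum}_{n\ge m}w_n\le w_m .
\end{equation}

Let $v\in G_g$ be a starting vertex of level $m$. Apply Lemma \ref{th2.2}(iii) at least once, and repeat until we reach a starting vertex $v'$ such that $g(n)\le B(n)$ for all $n\ge\ell(v')$. The resulting path has length at most $5\sum_{n\ge m}w_n\le10w_m$. Now follow $R_{v'}$ to $T$. Its block $n$ has $2g(n)+2\le4B(n)$ edges, each of length at most $3w_n$. By \eqref{eq3.3}, this arc has length at most $12w_m$.

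Together with Lemma \ref{th2.2}(i), this shows that each $x\in X_\G$ is joined to $T$ by a path of length at most $25h(x)$. Let $\rho^I$ be the intrinsic metric of $(X_\G,\rho)$. Since $T$ is geodesic,
\begin{equation} \label{eq3.4}
\rho^I(x,t)\le50h(x)+\rho(x,t)\le51\rho(x,t),\qquad x\in X_\G,\ t\in T.
\end{equation}
Thus $\rho^I$ is finite, and it has the same convergent sequences as $\rho$ at the points of $T$. The same holds at the other points, as they have neighborhoods that are finite unions of segments. Hence $\rho^I$ is a compatible length metric.
\end{proof}

\begin{corollary} \label{th3.3}
Let $\G$ be an unbounded family of cardinality $\bb$. Then $X_\G$ has the properties stated in Theorem \ref{th1.1}. Moreover, every subset of $X_\G$ of cardinality less than $\bb$ lies in a retract of $X_\G$ that admits a compatible length metric.
\end{corollary}

\begin{proof}
The first statement follows from Proposition \ref{th2.3} and Theorem \ref{th3.2}. A subset of cardinality less than $\bb$ lies in $X_{\G'}$ for some $\G'\subset\G$ with $|\G'|<\bb$. Such a family $\G'$ is bounded. The map that fixes $X_{\G'}$ and equals $\pi$ on the remaining trees is a $1$-Lipschitz retraction onto $X_{\G'}$.
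\end{proof}

The next proposition shows that the failure is caused only by the points of $\widehat T\setminus T$.

\begin{proposition} \label{th3.4}
For every $\G$, the space $\widehat X_\G$ admits a compatible complete length metric.
\end{proposition}

\begin{proof}
Apply Lemma \ref{th2.2}(iii) infinitely often, beginning at a starting vertex of level $m$. We obtain a path of length at most $10w_m$ along which $h\to0$, so it converges to a point of $\widehat T$. Hence each $x$ is joined to $\widehat T$ by a path in $\widehat X_\G$ of length at most $13h(x)$. As in \eqref{eq3.4}, the intrinsic metric of $(\widehat X_\G,\rho)$ is compatible.

Let $(t,y)\in\widehat T\times\ell^1(V)$ be a limit of points of $\widehat X_\G$. If $y=0$, it lies in $\widehat T$. If $y_v>0$ for some $v$, it lies in the closed star of $v$, which is compact. So $\widehat X_\G$ is closed, and $\rho$ is complete on it. The intrinsic metric is compatible and at least $\rho$, so it is complete as well.
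\end{proof}

\noindent{\bf Remark 1.} By Proposition \ref{th3.4}, each $X_\G$ is dense in a length space, and therefore has a compatible almost convex metric.

\medskip

\noindent{\bf Remark 2.} By Theorem \ref{th3.2}, all the spaces $X_\G$ of weight $\aleph_1$ admit length metrics if and only if $\bb>\aleph_1$. This statement is independent of ZFC.

\section{Prescribing the metric on a graph}
\label{sec:4}

A {\it finite graph} in a metric space is a compact connected subspace with a decomposition into finitely many vertices and edges; a single point is allowed. A {\it graph metric} on it is the length metric obtained by identifying each edge with an interval of positive length. It induces the subspace topology.

The following lemma changes a length metric so that it agrees locally with a given graph metric. The edges need not be rectifiable for the original metric.

\begin{lemma} \label{th4.1}
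Let $(Z,d)$ be a length space, let $Q\subset Z$ be a finite graph with a graph metric $\tau$, and let $\kappa>0$. Suppose that $d\le\tau+\kappa$ on $Q$, and that $Q$ is a union of compact sets $Q_1,\dots,Q_M$ with $\tau\le d+\beta_i$ on $Q_i$, where $\beta_i\ge0$. Then there is a length metric $d'$ on $Z$, uniformly equivalent to $d$, such that
\begin{enumerate}[(i)]
\item $d-\kappa\le d'\le d+\sum_{i=1}^M\beta_i+32M\kappa$ on $Z$;
\item $d'(p,q)\le\tau(p,q)$ for $p,q\in Q$, with equality whenever $d'(p,q)<4\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
By compactness, there are constants $1\le K_0\le K_1\le\cdots$ such that
\begin{equation} \label{eq4.1}
\tau(p,q)\le\max\{2^{-j}\kappa,\ K_j\,d(p,q)\},\qquad p,q\in Q,\ j\ge0 .
\end{equation}
Put $\delta_j=2^{-j}\kappa/K_j$ and $r_j=\sum_{i\ge j}\delta_i$, so that $K_jr_j\le2^{1-j}\kappa$. Define a non-increasing function on $(0,\infty)$ by
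$$
\varphi(t)=1+K_j\quad\text{for } r_{j+1}\le t<r_j,\qquad \varphi(t)=1\quad\text{for } t\ge r_0 .
$$
Then
\begin{equation} \label{eq4.2}
\int_0^{r_j}(\varphi(t)-1)\,dt=2^{1-j}\kappa .
\end{equation}

Let $u(z)=\dist_d(z,Q)$. An {\it outer path} is a $d$-rectifiable path that meets $Q$ at most at its endpoints. Its {\it cost} is the integral of $\varphi\circ u$ with respect to $d$-arclength. The cost of a path in $Q$ is its $\tau$-length. Let $d'(z,z')$ be the infimum of the total costs of finite concatenations of paths of these two kinds from $z$ to $z'$. Clearly $d'\le\tau$ on $Q$.

\vspace{2mm}

{\it Lower bounds.} Consider a nonconstant outer path with endpoints $p,q\in Q$, and let $t$ be the maximum of $u$ on it. Since $u$ is $1$-Lipschitz, the cost exceeds the $d$-length by at least $2\int_0^t(\varphi-1)$.

If $r_{j+1}\le t<r_j$, then the cost is at least $2^{-j}\kappa$ by \eqref{eq4.2}. It is also at least $K_jd(p,q)$, as $\varphi\circ u\ge K_j$ along the path. By \eqref{eq4.1} it is at least $\tau(p,q)$, so we may replace the path by one in $Q$ without raising the cost. If $t\ge r_0$, we call the path a {\it large excursion}; its cost is at least $d(p,q)+4\kappa$.

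After these replacements, a concatenation with $k$ large excursions has at most $k+1$ maximal portions in $Q$. Each portion costs at least the $d$-distance of its endpoints minus $\kappa$. The initial and final outer parts cost at least their $d$-length. This gives $d'\ge d-\kappa$.

A concatenation of cost $c<4\kappa$ has no large excursion. If it meets $Q$, its first and last points $p,q$ in $Q$ therefore satisfy $\tau(p,q)\le c$. This proves (ii). It also shows that the endpoints of the concatenation are at $d$-distance at most $c+d(p,q)$, or at most $c$ if it misses $Q$. Since $\tau$ and $d$ are uniformly equivalent on $Q$, the identity $(Z,d')\to(Z,d)$ is uniformly continuous.

\vspace{2mm}

{\it Paths to $Q$.} We claim that if $u(z)\le r_j$, then there is $p\in Q$ with
\begin{equation} \label{eq4.3}
d(z,p)\le2r_j,\qquad d'(z,p)\le8\cdot2^{-j}\kappa .
\end{equation}
We may assume $r_{i+1}<u(z)\le r_i$ for some $i\ge j$. Take a path from $z$ to $Q$ of length less than $u(z)+\delta_i$, and stop it when $u$ first equals $r_{i+1}$. This portion has length at most $2\delta_i$, and cost at most $2\delta_i(1+K_i)\le4\cdot2^{-i}\kappa$. Repeat from its endpoint with $i+1$, and so on. The infinite concatenation has finite length and $u\to0$ along it. As $Q$ is compact, it converges to some $p\in Q$. Summing the estimates gives \eqref{eq4.3}.

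\vspace{2mm}

{\it Upper bounds.} Let $N_i=\{z:\dist_d(z,Q_i)\le r_0\}$. For $z\in N_i$, choose $q\in Q_i$ with $d(z,q)\le r_0$, and choose $p$ as in \eqref{eq4.3} with $j=0$. Then $d(p,q)\le3r_0$, so $\tau(p,q)\le6\kappa$ by \eqref{eq4.1}. Hence $d'(z,q)\le14\kappa$. Since $2r_0\le4\kappa$, it follows that
\begin{equation} \label{eq4.4}
d'(z,z')\le d(z,z')+\beta_i+32\kappa,\qquad z,z'\in N_i .
\end{equation}

Now take any $d$-rectifiable path. At the first time it meets some $N_i$, use \eqref{eq4.4} to pass to its last point in $N_i$. Continue along the path and repeat. Each index $i$ is used at most once, and on the remaining portions the cost equals the length. This proves the upper bound in (i).

Next, fix $j$ and suppose $d(z,z')<\delta_j$. If $u(z),u(z')\le r_j$, then \eqref{eq4.3} and \eqref{eq4.1} give
$$
d'(z,z')\le24\cdot2^{-j}\kappa+K_j\,d(z,z').
$$
Otherwise, nearly shortest paths from $z$ to $z'$ stay in $\{u\ge r_{j+1}\}$, and $d'(z,z')\le(1+K_j)d(z,z')$. Hence the identity $(Z,d)\to(Z,d')$ is uniformly continuous.

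Thus $d'$ is a metric uniformly equivalent to $d$. Each admissible concatenation has $d'$-length at most its cost, so $d'$ is a length metric.
\end{proof}

\section{Path-dense subsets of separable spaces}
\label{sec:5}

In this section, $X$ is a path-dense subset of a length space $(Z,d)$. Note that path-density depends only on the topology of $Z$.

Let $P\subset X$ be a finite graph with a graph metric $\sigma$. We say that $(P,\sigma)$ is {\it fitted} to $d$ if $d\le\sigma$ on $P$, and there is $r>0$ such that
\begin{equation} \label{eq5.1}
\sigma(p,q)=d(p,q)\qquad\text{for all }p,q\in P\text{ with }d(p,q)<r.
\end{equation}
The next proposition adds one nearly shortest path to a fitted graph.

\begin{proposition} \label{th5.1}
Let $(P,\sigma)$ be fitted to $d$, and let $x\in P$, $y\in X$ and $\varepsilon>0$. Then there are a length metric $d'$ on $Z$, uniformly equivalent to $d$, and a finite graph $(Q,\tau)$ in $X$ fitted to $d'$, such that $P\cup\{y\}\subset Q$ and
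$$
|d'-d|\le\varepsilon,\qquad\tau\le\sigma\ \text{ on }P,\qquad\tau(x,y)\le d(x,y)+\varepsilon .
$$
\end{proposition}

\begin{proof}
We may assume $x\ne y$. Take $r$ as in \eqref{eq5.1}, with $r\le\dist_d(y,P)$ if $y\notin P$. Cover $P$ by compact subsets $Q_1,\dots,Q_{M-1}$ of $d$-diameter less than $r$, and put $\kappa=\varepsilon/(64M)$.

Choose an arc $\alpha:[0,L]\to Z$ from $x$ to $y$, parametrized by arclength, with $L\le d(x,y)+\varepsilon/4$. Then
\begin{equation} \label{eq5.2}
|s-t|\le d(\alpha(s),\alpha(t))+\varepsilon/4,\qquad s,t\in[0,L].
\end{equation}
Let $P_0=P\cup\{y\}$. Let $(a_1,b_1),\dots,(a_N,b_N)$ be the components of $[0,L]\setminus\alpha^{-1}(P_0)$ that have length at least $r$, listed from left to right. If $y\notin P$, then $b_N=L$.

Let $[s,t]$ be a nondegenerate component of the complement of these $N$ intervals. We can pass from $s$ to $t$ through finitely many times in $\alpha^{-1}(P)$, with steps less than $r$. By \eqref{eq5.1},
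\begin{equation} \label{eq5.3}
\sigma(\alpha(s),\alpha(t))\le t-s .
\end{equation}

\vspace{1mm}

We now replace the $N$ remaining portions of $\alpha$ by arcs in $X$. Let $\delta>0$, and write $o(1)$ for quantities that tend to $0$ with $\delta$, all the above data being fixed. By path-density and compactness, there are paths $\gamma_i:[a_i,b_i]\to X$ that agree with $\alpha$ at $a_i$ and $b_i$, and satisfy $d(\gamma_i(t),\alpha(t))\le\delta$. We construct injective paths $c_i:[a_i,b_i]\to X$, and sets $P_i=P_{i-1}\cup c_i([a_i,b_i])$, such that
\begin{enumerate}[(a)]
\item $d(c_i(t),\alpha(t))=o(1)$, uniformly in $t$;
\item $c_i(t)\in P_{i-1}$ if and only if $t\in\{a_i,b_i\}$.
\end{enumerate}
Suppose $P_{i-1}$ has been constructed. It lies within $o(1)$ of the compact set $P_0\cup\alpha([0,a_i])$, which is disjoint from $\alpha((a_i,b_i))$. Therefore $\gamma_i$ meets $P_{i-1}$ only at times within $o(1)$ of $a_i$ or $b_i$. Restrict $\gamma_i$ to the interval between the last such time near $a_i$ and the first such time near $b_i$. Lemma \ref{th6.1} then gives $c_i$.

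For small $\delta$, the set $Q=P_N$ is a finite graph containing $y$. Give it the graph metric $\tau$ for which the edges of $P$ keep their lengths and each $c_i$ has unit speed. Clearly $\tau\le\sigma$ on $P$. We claim that
\begin{equation} \label{eq5.4}
\tau(c_i(a_i),\alpha(a_i))=o(1),\qquad\tau(c_i(b_i),\alpha(b_i))=o(1).
\end{equation}
For an endpoint that lies in $P_0$, this follows from (a) and \eqref{eq5.1}; if $y\notin P$, note that $y$ is isolated in $P_0$. Otherwise the endpoint is $c_k(t)$ for some $k<i$. By (a) and the injectivity of $\alpha$, for small $\delta$ this is possible only if the endpoint is $c_i(a_i)$, with $b_k=a_i$ and $t=b_k-o(1)$. So \eqref{eq5.4} follows by induction on $i$.

\vspace{1mm}

Let $Q_M=\{x,y\}\cup\bigcup_ic_i([a_i,b_i])$. Assign the parameter $t$ to $c_i(t)$, and the parameters $0$ and $L$ to $x$ and $y$. By \eqref{eq5.3} and \eqref{eq5.4}, two points of $Q_M$ with parameters $s,t$ are at $\tau$-distance at most $|s-t|+o(1)$. By \eqref{eq5.2} and (a), for small $\delta$,
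\begin{equation} \label{eq5.5}
\tau\le d+\varepsilon/2\quad\text{on }Q_M .
\end{equation}
On each of $Q_1,\dots,Q_{M-1}$ we have $\tau\le\sigma=d$.

The endpoints of the $c_i$ divide the new arcs into at most $3N$ edges. So a $\tau$-geodesic consists of paths in $P$ and at most $6N$ subarcs of the form $c_i([s,t])$. The $d$-distance between the ends of a path in $P$ is at most its $\sigma$-length, and
$$
d(c_i(s),c_i(t))\le|s-t|+o(1).
$$
Hence $d\le\tau+\kappa$ on $Q$ for small $\delta$.

We can now apply Lemma \ref{th4.1} with $\beta_1=\cdots=\beta_{M-1}=0$ and $\beta_M=\varepsilon/2$. It gives $d'$ with $|d'-d|\le\varepsilon$, and $(Q,\tau)$ is fitted to $d'$. The bound for $\tau(x,y)$ follows from \eqref{eq5.5}.
\end{proof}

\begin{theorem} \label{th5.2}
Suppose $Z$ is separable, and let $\varepsilon>0$. Then there is a compatible metric $d_*$ on $Z$, with $|d_*-d|\le\varepsilon$, whose restriction to $X$ is a length metric.
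\end{theorem}

\begin{proof}
We may assume that $Z$ has more than one point. Let $D\subset X$ be a countable dense set, and fix $z_0\in D$. Choose a sequence of pairs $(x_k,y_k)$, $k\ge1$, in which each element of $D\times D$ occurs infinitely often, and such that $x_k\in\{z_0,y_1,\dots,y_{k-1}\}$. Let $(E_i,F_i)$, $i\ge0$, list the pairs
$$
E=B_d(z,1/n),\qquad F=Z\setminus B_d(z,2/n),\qquad z\in D,\ n\in\N,
$$
for which $F\neq\emptyset$.

Start with $d_0=d$ and the graph $P_0=\{z_0\}$. Suppose that length metrics $d_0,\dots,d_{k-1}$, all uniformly equivalent to $d$, have been constructed, together with a graph $(P_{k-1},\sigma_{k-1})$ fitted to $d_{k-1}$. By the uniform equivalence, $\eta_i:=\dist_{d_i}(E_i,F_i)$ is positive for $i<k$. Apply Proposition \ref{th5.1} to $x_k,y_k$ with the error
$$
\varepsilon_k=2^{-k-1}\min\{\varepsilon,\eta_0,\dots,\eta_{k-1}\},
$$
and call the result $d_k$ and $(P_k,\sigma_k)$.

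The metrics $d_k$ converge uniformly to a continuous pseudometric $d_*$ with $|d_*-d|\le\varepsilon$. Since $\sum_{k>i}\varepsilon_k\le\eta_i/2$,
$$
\dist_{d_*}(E_i,F_i)\ge\eta_i/2>0\qquad\text{for all }i.
$$
For each $z\in Z$ and each neighborhood $U\ne Z$ of $z$, there is $i$ with $z\in E_i$ and $Z\setminus F_i\subset U$. It follows that $d_*$ is a compatible metric.

For $m\ge k$ we have $d_m\le\sigma_m\le\sigma_k$ on $P_k$, and so $d_*\le\sigma_k$ on $P_k$. A $\sigma_k$-geodesic from $x_k$ to $y_k$ is therefore a path in $X$ of $d_*$-length at most
$$
\sigma_k(x_k,y_k)\le d_{k-1}(x_k,y_k)+\varepsilon_k .
$$
Each pair occurs infinitely often. Hence any $x,y\in D$ are joined by paths in $X$ whose $d_*$-lengths are arbitrarily close to $d_*(x,y)$.

Finally, let $x\in X$. Choose a sequence in $D$ that converges to $x$, such that the sum of the consecutive $d_*$-distances is small. Join consecutive terms by nearly shortest paths in $X$, and add the endpoint $x$. This gives an arbitrarily short path in $X$ from a point of $D$ to $x$. It follows that $d_*$ is a length metric on $X$.
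\end{proof}

By Propositions \ref{th2.3} and \ref{th3.4} and Corollary \ref{th3.3}, the theorem fails for a complete length space of weight $\bb$.

\begin{corollary} \label{th5.3}
The following assertions are equivalent.
\begin{enumerate}[(i)]
\item Every connected, locally arcwise connected, separable metrizable space admits a compatible length metric;
\item every connected, locally connected Polish space admits a compatible length metric.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) $\Rightarrow$ (ii) holds because a locally connected Polish space is locally arcwise connected (see Appendix).

For (ii) $\Rightarrow$ (i), let $X$ be as in (i), with a compatible metric $\rho_0$. Let $\rho(x,y)$ be the infimum of the $\rho_0$-diameters of the paths from $x$ to $y$; this is the Mazurkiewicz metric. It is compatible, by local arcwise connectedness. The $\rho$-diameter of a path is at most its $\rho_0$-diameter. So two points at $\rho$-distance less than $r$ are joined by a path of $\rho$-diameter less than $r$.

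Let $Z$ be the completion of $(X,\rho)$. It is a connected Polish space. For $z\in Z$, any two points of $X\cap B(z,r)$ are joined by a path in $X\cap B(z,3r)$, so $X$ is path-dense in $Z$. The closure of the union of these paths is a connected neighborhood of $z$ of diameter at most $6r$. Hence $Z$ is locally connected. By (ii), $Z$ has a compatible length metric, and Theorem \ref{th5.2} applies.
\end{proof}

\noindent{\bf Remark.} We do not know whether the equivalent assertions in Corollary \ref{th5.3} are true. Nor do we know whether Theorem \ref{th5.2} extends to all length spaces of weight less than $\bb$.

\section{Appendix: paths, dimension and the bounding number}
\label{sec:6}

We record here the standard facts used above.

\medskip

For a metric space $(X,\rho)$, the {\it intrinsic metric} $\rho^I(x,y)$ is the infimum of the $\rho$-lengths of the paths from $x$ to $y$. It satisfies $\rho^I\ge\rho$, and it is a length metric if it is finite. The image of a path with distinct endpoints contains an arc with the same endpoints and no greater length. See \cite[Chapter 2]{BBI} for length spaces.

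By the Mazurkiewicz--Moore--Menger theorem, a locally connected complete metric space is locally arcwise connected \cite[\S50]{Ku}. The sum theorems state that a metrizable space has covering dimension at most $n$ if it is the union of a countable, or of a locally finite, family of closed subsets of dimension at most $n$ \cite{En}. The inequalities $\aleph_1\le\bb\le2^{\aleph_0}$ hold in ZFC, and both $\bb=\aleph_1$ and $\bb>\aleph_1$ are consistent with ZFC \cite{vD}.

\medskip

In Section \ref{sec:5}, we used the usual removal of loops from a path, with control of the parameter. We include the argument.

\begin{lemma} \label{th6.1}
Let $\alpha:[a,b]\to(Z,d)$ be an injective path, and let $\eta>0$. Then there is $\delta>0$ with the following property. Suppose $a\le a'\le a+\delta$ and $b-\delta\le b'\le b$, and let $\gamma:[a',b']\to Z$ be a path with $d(\gamma(t),\alpha(t))\le\delta$ for all $t$. Then there is an injective path $c:[a,b]\to\gamma([a',b'])$ from $\gamma(a')$ to $\gamma(b')$ with $d(c(t),\alpha(t))\le\eta$ for all $t$.
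\end{lemma}

\begin{proof}
Write $o(1)$ for quantities that tend to $0$ with $\delta$, uniformly in $\gamma$. Divide $[a',b']$ into consecutive closed intervals $I_1,\dots,I_m$ of length at most $\delta$. The sets $C_j=\gamma(I_j)$ are compact and arcwise connected. Since $\alpha^{-1}$ is uniformly continuous, $C_j\cap C_k\ne\emptyset$ implies that $I_j\cup I_k$ has diameter $o(1)$.

Let $j_1$ be the largest index with $\gamma(a')\in C_{j_1}$. Let $j_{l+1}$ be the largest index such that $C_{j_{l+1}}$ meets $C_{j_l}$, and stop as soon as the current set contains $\gamma(b')$. The indices increase, and two of the selected sets meet only if they are consecutive.

Starting from $\gamma(a')$, follow an arc in $C_{j_1}$ until it first meets $C_{j_2}$. Then follow an arc in $C_{j_2}$ until it first meets $C_{j_3}$, and so on, ending at $\gamma(b')$. For small $\delta$ these arcs are nondegenerate, and their union is an arc.

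Parametrize the $l$-th arc by the interval between the left endpoints of $I_{j_l}$ and $I_{j_{l+1}}$, except that the first interval starts at $a$ and the last one ends at $b$. The union of the $l$-th parameter interval with $I_{j_l}$ has diameter $o(1)$. Hence $d(c(t),\alpha(t))=o(1)$, uniformly in $t$.
\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{BP} V.~N. Berestovskii and C.~P. Plaut, {\it Covering $\mathbb R$-trees, $\mathbb R$-free groups, and dendrites}, arXiv:0904.3767.

\bibitem{Bi1} R.~H. Bing, {\it Partitioning a set}, Bull. Amer. Math. Soc. {\bf 55} (1949), 1101--1110.

\bibitem{Bi2} R.~H. Bing, {\it Partitioning continuous curves}, Bull. Amer. Math. Soc. {\bf 58} (1952), 536--556.

\bibitem{BBI} D. Burago, Y. Burago and S. Ivanov, {\it A Course in Metric Geometry}, Amer. Math. Soc., 2001.

\bibitem{Di} R.~F. Dickman, Jr., {\it Almost convex metrics and Peano compactifications}, Internat. J. Math. Math. Sci. {\bf 5} (1982), 599--603.

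\bibitem{Do} R.~A. Dooley, {\it Extending a complete convex metric}, Proc. Amer. Math. Soc. {\bf 34} (1972), 553--559.

\bibitem{vD} E.~K. van Douwen, {\it The integers and topology}, in: Handbook of Set-Theoretic Topology, North-Holland, 1984, 111--167.

\bibitem{En} R. Engelking, {\it Theory of Dimensions, Finite and Infinite}, Heldermann, 1995.

\bibitem{Ku} K. Kuratowski, {\it Topology}, Vol. II, Academic Press, 1968.

\bibitem{MO} J.~C. Mayer and L.~G. Oversteegen, {\it A topological characterization of $\mathbb R$-trees}, Trans. Amer. Math. Soc. {\bf 320} (1990), 395--415.

\bibitem{Me} K. Menger, {\it Untersuchungen \"uber allgemeine Metrik}, Math. Ann. {\bf 100} (1928), 75--163.

\bibitem{Mo} E.~E. Moise, {\it Grille decomposition and convexification theorems for compact metric locally connected continua}, Bull. Amer. Math. Soc. {\bf 55} (1949), 1111--1121; {\it A note of correction}, Proc. Amer. Math. Soc. {\bf 2} (1951), 838.

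\bibitem{NSTT} J. Nikiel, I. Stasyuk, H.~M. Tuncali and E.~D. Tymchatyn, work on convex metrics for non-compact spaces with property~S (cited from memory; not used in the proofs).

\bibitem{TT} A. Tominaga and T. Tanaka, {\it Convexification of locally connected generalized continua}, J. Sci. Hiroshima Univ. Ser. A {\bf 19} (1955), 301--306.

\end{thebibliography}
}

\end{document}
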